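\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{CORO}[THM]{Corollary}
\newtheorem{CONJ}[THM]{Conjecture}
\newtheorem{DEF}[THM]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\crd}{cr}
\DeclareMathOperator{\cost}{cost}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\centerline{\bf On the Minimal Edge Density of $k$-critical Graphs}
\centerline{\bf with Clique Number $k-o(k)$}
\vskip .3in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf ABSTRACT}
\bigskip

\noindent
Kostochka and Yancey showed that the sparsest $k$-critical graphs have average degree about $k$, and asked how this changes when large cliques are forbidden. Kelly and Postle proved that if the clique number is at most $k-s$ and $s\ge\log^{10}k$, then the average degree is at least $k+cs-3$ for a very small constant $c>0$. Their conjectured extension of Reed's Conjecture predicts $c=1$. We show that the least possible average degree is $k+(1+o(1))s$ whenever $s\to\infty$ and $s=o(k)$. This follows from an inequality that holds for all critical graphs: for every $\delta>0$ there exist $\eps,C>0$ such that every $k$-critical graph $G$ satisfies
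$$2|E(G)|\ge\sum_{v\in V(G)}\big(k+(1-\delta)\min\{k-\omega(v),\eps k\}-C\big),$$
where $\omega(v)$ is the size of a largest clique containing $v$. The coefficient $1-\delta$ cannot be replaced by any number greater than $1$.

\section{Introduction}

A graph is \emph{$k$-critical} if its chromatic number is $k$ and each of its proper subgraphs can be colored with $k-1$ colors. All degrees in such a graph are at least $k-1$. How far the average degree must exceed $k-1$ was studied by Dirac, Gallai and Ore, and was settled asymptotically by Kostochka and Yancey.

\begin{THM}[Kostochka and Yancey, \cite{KY}]\label{KY}
Every $k$-critical graph $G$ with $k\ge4$ has at least $\left(\frac k2-\frac1{k-1}\right)|V(G)|-\frac{k(k-3)}{2(k-1)}$ edges.
\end{THM}

The graphs attaining this bound are glued together from copies of $K_k$. Jensen and Toft \cite{JT} and Kostochka and Yancey \cite{KY} asked what happens when large cliques are forbidden. Let $f_k(n,\omega)$ be the least number of edges in an $n$-vertex $k$-critical graph with clique number at most $\omega$, or $\infty$ if there is no such graph. The problem is to find the \emph{asymptotic density}
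$$\varphi(k,\omega)=\liminf_{n\to\infty}f_k(n,\omega)/n .$$

For fixed $\omega$, Kostochka and Stiebitz \cite{KS} proved that $\varphi(k,\omega)\ge k-o(k)$. At the other end, Postle conjectured that forbidding $K_{k-2}$ already raises the density above that of Theorem~\ref{KY}. This was proved for $k=5$ by Postle \cite{P}, for $k=6$ by Gao and Postle \cite{GP}, and for $k\ge33$ by Gould, Larsen and Postle \cite{GLP}. The gains are small; for $k=6$ the gain is $1/1050$. Kelly and Postle showed that the gain grows linearly with $k-\omega$.

\begin{THM}[Kelly and Postle, \cite{KP2}]\label{KPmain}
There exists $c>0$ such that, for large $k$ and $s\ge\log^{10}k$, every $k$-critical graph with clique number at most $k-s$ has average degree greater than $k+cs-2-c$.
\end{THM}

Their constant is very small. They suggest that $c=1$ may be the truth, and remark that their methods are not expected to come close to it. The value $c=1$ is what the following conjecture predicts. Here $\mad(G)$ is the largest average degree of a subgraph of $G$.

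\begin{CONJ}[Kelly and Postle, \cite{KP1,KP2}]\label{madconj}
Every graph $G$ satisfies $\chi(G)\le\left\lceil\frac12(\mad(G)+1+\omega(G))\right\rceil$.
\end{CONJ}

With the maximum degree $\Delta$ in place of $\mad(G)$ this is Reed's Conjecture, which Reed \cite{R} proved when $\Delta$ is large and $\omega$ is sufficiently close to $\Delta$. Average degree is harder to exploit, because a few vertices of high degree can take colors away from many large cliques at once.

Our main theorem gives the optimal constant when $s$ is small compared with $k$. It makes no assumption on the clique number. Instead, each vertex $v$ contributes according to the size $\omega(v)$ of a largest clique containing it.

\begin{THM}\label{MAIN}
For every $\delta>0$ there exist $\eps,C>0$ such that, for every $k$, every $k$-critical graph $G$ satisfies
$$2|E(G)|\ge\sum_{v\in V(G)}\Big(k+(1-\delta)\min\{k-\omega(v),\eps k\}-C\Big).$$
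\end{THM}

A classical construction gives a matching upper bound, so the gain in density is determined to first order.

\begin{CORO}\label{density}
If $s\to\infty$ and $s=o(k)$, then $\varphi(k,k-s)=\frac k2+(1+o(1))\frac s2$.
\end{CORO}

We also obtain the average degree analogue of Reed's theorem, with the conjectured coefficient $\frac12$ in the limit.

\begin{CORO}\label{madcor}
For every $\delta>0$ there exist $\eps,C'>0$ such that every graph $G$ with $\omega(G)\ge(1-\eps)\mad(G)$ satisfies
$$\chi(G)\le\omega(G)+\left(\tfrac12+\delta\right)\big(\mad(G)-\omega(G)\big)+C'.$$
\end{CORO}

These results fall short of Conjecture~\ref{madconj} in two ways. Since $\eps$ depends on $\delta$, they do not determine $\varphi(k,\omega)$ when $\omega/k$ tends to a constant less than $1$. Because of the constant $C$, they say nothing new when $s$ is a small constant such as $3$.

The proof runs as follows. A counterexample consists mostly of disjoint cliques of size nearly $k$. We precolor a set that maximizes a suitable potential. Every vertex that is then left outside these cliques has spare colors. Two nonadjacent vertices attached to a clique save it one color if they are colored alike, but a vertex attached to several cliques can in general help only one. The maximality of the potential turns out to be the cut condition for a flow that shares out this help. A random coloring then makes the remaining edges harmless.

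Several ingredients come from earlier work. Potentials of vertex sets are due to Kostochka and Yancey \cite{KY}. Precoloring a maximal set that pays for itself is from Kelly and Postle \cite{KP2}, and we use their main technical inequality as a first estimate. Coloring a near-clique by pairing nonadjacent vertices goes back to Reed \cite{R}. Applying the Local Lemma to a uniformly random coloring follows Bernshteyn \cite{B}.

\subsection{Organization}

In Section~\ref{sec:upper} we give the construction and deduce the corollaries. In Section~\ref{sec:blocks} we find the large cliques of a counterexample and fix the constants. Section~\ref{sec:tools} contains two general lemmas. Section~\ref{sec:potential} introduces the potential and the flow, and Section~\ref{sec:pairing} converts the flow into pairs of vertices. In Section~\ref{sec:coloring} we color the counterexample, which proves Theorem~\ref{MAIN}.

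\subsection{Notation and Conventions}

Graphs are finite and simple, and colorings are proper. We write $q=k-1$ and use the colors $[q]=\{1,\dots,q\}$. A color is \emph{available} at a vertex if no colored neighbor has it. The number of edges between disjoint sets $A$ and $B$ is $e(A,B)$. A vertex is \emph{complete} to a set if it is adjacent to all of that set. For a real function $w$ we put $w(A)=\sum_{a\in A}w(a)$. Given a list assignment $L$, a graph is \emph{$L$-critical} if it is not $L$-colorable but all its proper subgraphs are.

We use the Local Lemma in its lopsided form \cite{ES}. Suppose that each event in a finite family has probability at most $p$ when conditioned on the failure of any set of other events that avoids a prescribed set of at most $D$ events. If $4p(D+1)\le1$, then with positive probability none of the events occurs.

\section{Sparse Critical Graphs with Given Clique Number}\label{sec:upper}

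We begin with the upper bound. It is Tutte's construction \cite{D}, started from a clique.

\begin{LMA}\label{tutte}
If $2\le\omega<k$, then some $k$-critical graph with clique number at most $\omega$ has average degree at most $2k-\omega-1$. Moreover, $2\varphi(k,\omega)\le2k-\omega+1$.
\end{LMA}
\begin{proof}
Let $G_\omega=K_\omega$. Given $G_j$ with $\chi(G_j)\ge j$ and $N$ vertices, take an independent set $I$ of size $j(N-1)+1$. Join each $N$-subset of $I$ by a perfect matching to its own copy of $G_j$, and call the result $G_{j+1}$. In a $j$-coloring some $N$-subset of $I$ would be monochromatic, and its copy would use only $j-1$ colors. Hence $\chi(G_{j+1})\ge j+1$. No matching edge lies in a triangle.

Direct each matching edge towards the copy. In $G_k$ every vertex has at most $k-\omega$ incoming edges, and the undirected edges form disjoint copies of $K_\omega$. So $\mad(G_k)\le2(k-\omega)+\omega-1$, and any $k$-critical subgraph $H$ of $G_k$ proves the first statement.

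The Haj\'os sum of two $k$-critical graphs is $k$-critical and has no larger clique. It has one vertex and one edge fewer than their disjoint union. Repeated sums of copies of $H$ therefore have average degree at most $2|E(H)|/(|V(H)|-1)$. Since $|V(H)|\ge k$, this is at most $2k-\omega+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{density}]
Lemma~\ref{tutte} gives $2\varphi(k,k-s)\le k+s+1$. For each fixed $\delta$ we eventually have $s\le\eps k$, and then Theorem~\ref{MAIN} gives $2\varphi(k,k-s)\ge k+(1-\delta)s-C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{madcor}]
We may assume that $\delta<1$. Take $\eps<1$ and $C$ from Theorem~\ref{MAIN}, and let $k=\chi(G)$ and $s=k-\omega(G)$. As $k\le\mad(G)+1$, the hypothesis gives $s\le\eps k+1$. Applying Theorem~\ref{MAIN} to a $k$-critical subgraph, we get $\mad(G)\ge k+(1-\delta)s-C-1$. Thus $(2-\delta)s\le\mad(G)-\omega(G)+C+1$, and $1/(2-\delta)\le\frac12+\delta$.
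\end{proof}

\section{Gaps and Blocks}\label{sec:blocks}

Fix $\delta\in(0,1)$. The constants $\eps$ and $M\ge1$ depend only on $\delta$ and are chosen in Section~\ref{sec:assumptions}. We require $C\ge M+1$. We may assume that $k$ exceeds any given $k_0=k_0(\delta)$, since Theorem~\ref{MAIN} is trivial for $k\le k_0$ once $C\ge1+\eps k_0$.

From now on $G=(V,E)$ is a $k$-critical graph on $n$ vertices that violates Theorem~\ref{MAIN}. Put
$$t(v)=\min\{k-\omega(v),\eps k\},\qquad Z=\sum_{v\in V}t(v).$$
Our assumption is that
\begin{equation}\label{counter}
2|E|<\sum_{v\in V}(k+t(v))-\delta Z-Cn .
\end{equation}
Since all degrees are at least $q$, it follows that
\begin{equation}\label{basic}
Mn\le Z\qquad\text{and}\qquad\sum_{v\in V}(d(v)+1-q)\le Z .
\end{equation}
In particular $Z>0$. Hence $G\ne K_k$, and so $\omega(G)\le q$.

\subsection{The Total Gap}

The \emph{gap} of a vertex $v$ of a graph $H$ is $g_H(v)=d_H(v)+1-\omega_H(v)$. It counts the neighbors of $v$ outside a largest clique through $v$. In $G$ we have $g(v)=(d(v)-q)+(k-\omega(v))$, and both terms are nonnegative.

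\begin{THM}[Kelly and Postle, {\cite[Section 2.2]{KP2}}]\label{KPtech}
There exists $\eps_0>0$ such that the following holds for all large $q$. If $H$ is $L$-critical and $|L(v)|\le q$ for every vertex $v$, then
$$\sum_{v\in V(H)}\big(d_H(v)+1-|L(v)|+\eps_0\log^{10}q\big)>\sum_{v\in V(H)}\big(2\eps_0g_H(v)-7\eps_0(q-|L(v)|)\big).$$
\end{THM}

In an $L$-critical graph $d_H(v)\ge|L(v)|$, so the inequality stays true when $\eps_0$ is decreased. We take $\eps_0\le1/11$. The inequality is trivial when $H$ is a single vertex with an empty list.

\begin{LMA}\label{gap}
We have $\sum_{v\in V}g(v)\le(20+1/\eps_0)Z$.
\end{LMA}
\begin{proof}
Let $S=\{v:k-\omega(v)\ge\log^{10}k\}$. For $u\notin S$ we have $t(u)=k-\omega(u)$, so \eqref{basic} gives $g(V\setminus S)\le2Z$. A neighbor of $u$ in $S$ lies in no largest clique through $u$. Hence $e(S,V\setminus S)\le2Z$ as well.

Start with $F=V\setminus S$, and repeat the following step until $F=V$. Color $G[F]$ from $[q]$, and for $v\notin F$ let $L(v)$ be the set of available colors. As $G-F$ is not $L$-colorable, it has an $L$-critical subgraph $H$. Add $V(H)$ to $F$.

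Let $v\in V(H)$ have $b(v)$ neighbors in $F$ before this step, and put $r(v)=d(v)-b(v)-d_H(v)$. Then $|L(v)|\ge q-b(v)$ and $g_H(v)\ge g(v)-b(v)-r(v)$. By Theorem~\ref{KPtech},
$$2\eps_0\sum_{v\in V(H)}g(v)<\sum_{v\in V(H)}\big(d(v)+1-q+\eps_0\log^{10}k+9\eps_0b(v)-(1-2\eps_0)r(v)\big).$$
Sum this over all steps. An edge between two vertices added at different steps is counted by $r$ at its earlier end and by $b$ at its later end, and $9\eps_0\le1-2\eps_0$. Therefore
$$2\eps_0\,g(S)\le Z+\eps_0|S|\log^{10}k+9\eps_0\,e(S,V\setminus S).$$
Since $g(v)\ge\log^{10}k$ on $S$, we obtain $g(S)\le(18+1/\eps_0)Z$.
\end{proof}

\subsection{Blocks}

Let $W=\{v:g(v)\le q/100\}$. Vertices of $W$ have degree at most $1.01q$. Repeatedly choose a largest clique in $W$ disjoint from those already chosen, for as long as it has at least $0.9q$ vertices. We call the chosen cliques \emph{blocks}, and let $X_0$ be the set of vertices in no block.

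For a vertex $u$ of a block $Q$, let $\ext(u)$ be its number of neighbors outside $Q$. Then $k-|Q|\le\ext(u)\le0.12q$. The \emph{scale} of $Q$ is
$$\sigma(Q)=M+\frac1{|Q|}\sum_{u\in Q}\ext(u).$$

\begin{LMA}\label{blocks}
There is an absolute constant $C_1\ge1$ such that each of $g(V)$, $\sum_Q|Q|\sigma(Q)$ and $q|X_0|$ is at most $C_1Z$.
\end{LMA}
\begin{proof}
Let $g'(v)=g(v)+|N(v)\setminus W|$. A vertex $u\notin W$ has $d(u)\le q+g(u)\le101g(u)$, so $g'(V)\le102\,g(V)$.

Suppose that $g'(v)\le q/100$. Let $Q_v$ be the intersection of $W$ with a largest clique through $v$. Then $|Q_v|\ge d(v)+1-g'(v)\ge0.99q$, so $Q_v$ meets a block. The first block $Q$ that it meets has $|Q|\ge|Q_v|$. A common vertex has degree at most $1.01q$, so $|Q\cup Q_v|\le1.01q+1$. Hence $v$ has at least $0.9q$ neighbors in $Q$, and lies in no other block. If $v\in Q$, then $\ext(v)\le d(v)+1-|Q_v|\le g'(v)$.

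It follows that every vertex $v$ of a block has $\ext(v)\le12g'(v)$. It also follows that every $v\in X_0$ has $g'(v)>q/100$ or has at least $0.9q$ neighbors in a block. The lemma now follows from Lemma~\ref{gap} and $Mn\le Z$.
\end{proof}

\subsection{Assumptions}\label{sec:assumptions}

Set
$$\eta=\frac{\delta}{200C_1},\qquad\theta=\eta^4,\qquad M=\frac{100}{\eta^2}.$$
Let $\beta_0=\theta$ and $\beta_{i+1}=\beta_i^{10}$, let $J=\lceil1/\eta\rceil$, and let $\eps=\beta_J^2$. The intervals $(\beta_{i+1}q,\beta_iq]$ with $0\le i<J$ are disjoint. By Lemma~\ref{blocks}, we can therefore choose $\beta$ among $\beta_0,\dots,\beta_{J-1}$ so that the following holds.

\medskip\noindent\textbf{Assumption 1.}
\begin{enumerate}
\item $\beta\le\theta$, and $\gamma=\beta^2$, $\rho=\beta^3$, $\alpha=\beta^{10}$. Also $\eps\le\gamma$.
\item The blocks with $\alpha q<\sigma(Q)\le\beta q$ satisfy $\sum_Q|Q|\sigma(Q)\le\eta C_1Z$.
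\end{enumerate}

A block is \emph{tight} if its scale is at most $\alpha q$, \emph{loose} if its scale exceeds $\beta q$, and \emph{middle} otherwise. Note that $\eta\sigma(Q)\ge100/\eta$ for every block $Q$.

\subsection{Cores}

\begin{DEF}
Let $Q$ be a tight block. A vertex outside $Q$ is \emph{attached} to $Q$ if it has at least $(1-10\eta)|Q|$ neighbors in $Q$. Remove from $Q$ the vertices $u$ with $\ext(u)>\rho q$. Then take a maximal matching of non-edges between the attached vertices and what is left of $Q$, and remove the matched vertices of $Q$. The remaining clique $K$ is the \emph{core} of $Q$.

The vertex of $Q$ matched to an attached vertex $x$ is the \emph{mate} of $x$ at $K$. A vertex is \emph{heavy} for $K$ if it lies in $Q\setminus K$ or is attached to $Q$. The \emph{weight} of a vertex $x\notin K$ is $w_K(x)=|N(x)\cap K|/|K|$.
\end{DEF}

Whenever a core $K$ is being discussed, $Q$ denotes its block, $m=|K|$ and $\sigma=\sigma(Q)$.

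\begin{LMA}\label{cores}
Every core $K$ has the following properties.
\begin{enumerate}
\item $|Q\setminus K|\le q-m\le2\sigma/\rho\le2\beta^7q$.
\item $w_K(V\setminus Q)\le2\sigma$, and at most $2\sigma$ vertices are attached to $Q$. No vertex of another block is heavy for $K$.
\item Heavy vertices have weight at least $1-11\eta$. All other vertices outside $K$ have weight at most $1-9\eta$.
\item A heavy vertex that is not complete to $K$ has a mate $u$ at $K$, and $\ext(u)\le\rho q$.
\end{enumerate}
\end{LMA}
\begin{proof}
At most $\sigma|Q|$ edges leave $Q$. So at most $2\sigma$ vertices are attached, and at most $\sigma/\rho+2\sigma$ vertices are removed from $Q$. Since $0\le q-|Q|\le\sigma$, this gives (1). Now $m\ge0.99q$ and $|Q\setminus K|\le\eta|Q|$, which gives (3) and the bound on $w_K(V\setminus Q)$. A vertex of another block has at most $0.12q$ neighbors in $Q$, which completes (2). Finally, (4) holds because the matching is maximal.
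\end{proof}

\section{Rounding and Spreading}\label{sec:tools}

We need two general tools. The first is the rounding theorem of Beck and Fiala \cite{BF}.

\begin{LMA}\label{BF}
Let $A$ be a real matrix in which the absolute values in each column sum to at most $\tau$. For every vector $\kappa$ with entries in $[0,1]$ there is a $0/1$ vector $z$ such that every entry of $A(z-\kappa)$ has absolute value at most $\tau$.
\end{LMA}
\begin{proof}
Start at $\kappa$. Call a row active if its absolute values in the currently fractional coordinates sum to more than $\tau$. There are fewer active rows than fractional coordinates. So we can move the fractional coordinates, keeping the value of each active row fixed, until one of them reaches $0$ or $1$. Repeat until none is left. Once a row is inactive, its value changes by at most $\tau$ in total.
\end{proof}

The second tool finds a coloring in which prescribed weights rarely pile up on a single color.

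\begin{DEF}
Let $H$ be a graph with an ordered vertex set. A \emph{test} on $H$ is a triple $(w,b,\sigma)$, where $w:V(H)\to[0,1]$, $b:[q]\to[0,\infty)$, $M\le\sigma\le\alpha q$, and $w(V(H))+b([q])\le\sigma/\eta$.

In a coloring of $H$, a vertex $v$ of color $c$ is \emph{crowded} for the test if $b(c)$ plus the total weight of the earlier vertices of color $c$ exceeds $\eta$.
\end{DEF}

\begin{LMA}\label{spread}
Suppose that $H$ has lists $L(v)\subseteq[q]$ with $|L(v)|\ge d_H(v)+\gamma q/2$. Consider a family of tests in which each $w$ is supported on at most $q^2$ vertices, and each vertex lies in at most $q^2$ supports. Then $H$ has an $L$-coloring in which, for every test, the crowded vertices have total weight at most $\eta^2\sigma$.
\end{LMA}
\begin{proof}
Choose an $L$-coloring uniformly at random. Given the colors of all other vertices, the color of $v$ is uniform on at least $\gamma q/2$ values. So given the colors of any set of other vertices, $v$ receives a specified color with probability at most $2/(\gamma q)$.

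Fix a test, condition on all colors outside its support, and expose the support in order. At any time at most $\sigma/\eta^2$ colors would make the next vertex crowded. Each vertex is therefore crowded with conditional probability at most $\pi=2\sigma/(\eta^2\gamma q)$.

Let $\xi$ be the total weight of the crowded vertices, and put $\mu=\pi\sigma/\eta$ and $a=\eta^2\sigma$. Weights are at most $1$, so $\mathbb E\,e^{u\xi}\le\exp(\mu(e^u-1))$ for $u\ge0$. Taking $e^u=a/\mu>1$, we get
$$\mathbb P(\xi\ge a)\le\Big(\frac{e\mu}{a}\Big)^{a}=\Big(\frac{2e\sigma}{\eta^5\gamma q}\Big)^{\eta^2\sigma}\le\Big(\frac\sigma q\Big)^{\eta^2\sigma/2}\le\Big(\frac Mq\Big)^{50}\le q^{-10}.$$
Here we used $\eta^5\gamma\ge\beta^4$, $\sigma/q\le\beta^{10}$, and the fact that $(\sigma/q)^\sigma$ decreases for $\sigma<q/e$.

Each support meets at most $q^4$ others. The outcomes of the remaining tests are determined by the colors on which we conditioned. The Local Lemma now gives the coloring.
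\end{proof}

\section{The Potential Function}\label{sec:potential}

In this section we choose the set of vertices to be colored first, and derive an inequality for each core outside it. Let $X$ be the set of vertices that lie in no core.

\subsection{Credits}

\begin{DEF}
The \emph{credit} of a vertex $v$ is
$$\crd(v)=\begin{cases}
k+t(v)-130\eta\sigma(Q)&\text{if $v$ is in the core of a tight block $Q$,}\\
|Q|-1&\text{if $v\in X$ and $v$ is in a tight or middle block $Q$,}\\
0&\text{if $d(v)>q/\eta$,}\\
(1-\gamma)q&\text{otherwise.}
\end{cases}$$
\end{DEF}

The cases are exclusive, since vertices of blocks have degree at most $1.01q$. Note that $\crd(x)\le q$ for all $x\in X$.

\begin{LMA}\label{credit}
We have $\crd(V)>2|E|$.
\end{LMA}
\begin{proof}
By \eqref{counter}, it suffices to show that the losses $k+t(v)-\crd(v)$ sum to at most $\delta Z=200\eta C_1Z$. We use Lemma~\ref{blocks} throughout.

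The vertices of cores lose at most $130\eta C_1Z$ in total.

A vertex of the second kind loses at most $2(k-|Q|)+1\le2\sigma(Q)$. By Assumption 1, the middle blocks thus lose at most $2\eta C_1Z$. In a tight block such vertices lose at most $4\sigma^2/\rho\le\eta|Q|\sigma$ together, which sums to at most $\eta C_1Z$.

A vertex of the third kind has gap at least $q/(2\eta)$ and loses at most $2q$. These vertices lose at most $4\eta C_1Z$.

The remaining vertices lie in $X_0$ or in loose blocks, so there are at most $2C_1Z/(\beta q)$ of them. Each loses at most $1+\gamma q+\eps k\le3\gamma q$, for a total of at most $6\beta C_1Z\le\eta C_1Z$.
\end{proof}

\subsection{Analysis of Potential}

\begin{DEF}
A set $P\subseteq V$ is \emph{admissible} if every core is contained in $P$ or disjoint from $P$. Its \emph{potential} is
$$\Psi(P)=\sum_{v\in P}\big(|N(v)\cap(X\cup P)|-\crd(v)\big).$$
\end{DEF}

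Thus $P$ is paid for all of its edge-ends, except those leading to cores outside $P$.

Fix an admissible set $P$ of maximum potential, and subject to this of maximum size. We have $\Psi(\emptyset)=0$, and $\Psi(V)<0$ by Lemma~\ref{credit}. So $P\ne V$, and $G[P]$ can be colored from $[q]$. We fix such a coloring. Our goal is to extend it to all of $G$.

Let $\cK$ be the family of cores disjoint from $P$, and let $Y=X\setminus P$. For $x\in Y$ define
$$y(x)=1-\frac{|N(x)\cap(X\cup P)|}{q}.$$
However the other vertices of $X\cup P$ are colored, at least $y(x)q$ colors remain available at $x$.

\begin{LMA}\label{Y}
Every $x\in Y$ has $y(x)\ge\gamma$ and $d(x)\le q/\eta$. If $K\in\cK$, then $Q\setminus K\subseteq Y$, and every mate $u$ at $K$ has $y(u)\ge1-2\rho$.
\end{LMA}
\begin{proof}
Adding a vertex $x\in X$ to a set increases its potential by the term of $x$ and changes no other term. By the choice of $P$, a vertex $x\in X$ therefore lies in $P$ if and only if $|N(x)\cap(X\cup P)|\ge\crd(x)$. So $P$ contains the vertices of degree above $q/\eta$ and all middle blocks. It also contains $Q\setminus K$ whenever it contains $K$.

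If $K\in\cK$ and $u\in Q\setminus K$, then $u$ has at most $\ext(u)+2\beta^7q\le0.2q$ neighbors in $X\cup P$. Hence $u\in Y$ and $y(u)\ge0.8$. If $u$ is a mate, the same count gives $y(u)\ge1-2\rho$. Every other vertex of $Y$ has credit $(1-\gamma)q$, and so has $y>\gamma$.
\end{proof}

For $K\in\cK$, let $\omega_K=\min_{u\in K}\omega(u)$. A clique of size $m$ can afford to lose $q-m$ colors, and a neighbor $x$ accounts for about $w_K(x)$ of a lost color. The next lemma says that $K$ is within this budget if $x$ gives it a rebate of $\lambda(x,K)/2$.

\begin{LMA}\label{flow}
There are numbers $\lambda(x,K)$, for $x\in Y$ and $K\in\cK$, such that
$$0\le\lambda(x,K)\le w_K(x),\qquad\sum_{K\in\cK}\lambda(x,K)\le y(x),$$
and every $K\in\cK$ satisfies
\begin{equation}\label{budget}
w_K(P)+\sum_{x\in Y}\Big(w_K(x)-\frac{\lambda(x,K)}2\Big)+\frac{\omega_K-m}2\le q-m-64\eta\sigma .
\end{equation}
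\end{LMA}
\begin{proof}
For $K\in\cK$ put
$$D(K)=m(m-1)+2e(K,P)+2e(K,Y)-\crd(K).$$
Let $\cT\subseteq\cK$ have union $T$, and let $Y_0=\{x\in Y:e(x,T)>y(x)q\}$. Compare $P$ with the admissible set $P\cup T\cup Y_0$. An edge between $P$ and $T$ is newly counted at both ends. An edge between $T$ and $Y$ is counted at its end in $T$, and also at its other end if that lies in $Y_0$. Since $\crd(x)\le q$ on $Y$,
\begin{align*}
0&\ge\Psi(P\cup T\cup Y_0)-\Psi(P)\\
&\ge\sum_{K\in\cT}\big(D(K)-e(K,Y)\big)+\sum_{x\in Y_0}\big(e(x,T)-y(x)q\big)\\
&=\sum_{K\in\cT}D(K)-\sum_{x\in Y}\min\{e(x,T),\,y(x)q\}.
\end{align*}
This is the cut condition for the network with supply $y(x)q$ at $x$, capacity $e(x,K)$ from $x$ to $K$, and demand $\max\{D(K),0\}$ at $K$. By the max-flow min-cut theorem, some flow $f$ meets all demands. Let $\lambda=f/q$. The first two conditions hold because $m\le q$.

Fix $K$, and let $\lambda_K=\sum_x\lambda(x,K)$. By Lemma~\ref{cores} we have $\lambda_K\le w_K(Y)\le3\sigma/\rho$ and $(q-m)/m\le3\beta^7$. Hence
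$$D(K)/m\le q\lambda_K/m\le\lambda_K+9\beta^4\sigma\le\lambda_K+\eta\sigma .$$
Every $u\in K$ has $t(u)\le k-\omega_K$, so $\crd(K)/m\le2k-\omega_K-130\eta\sigma$. Substituting the definition of $D(K)$, we find
$$2w_K(P)+2w_K(Y)-\lambda_K+(\omega_K-m)\le2(q-m)+3-129\eta\sigma .$$
Since $\eta\sigma\ge3$, this gives \eqref{budget}.
\end{proof}

\section{Pairing}\label{sec:pairing}

We now realize the rebates of Lemma~\ref{flow} by selecting pairs of vertices of $Y$ that will share a color.

\subsection{Choosing Pairs}

For $x\in Y$, let $h(x)$ be the sum of $\lambda(x,K)$ over the cores $K\in\cK$ for which $x$ is heavy. Then $h(x)\le y(x)\le1$. Let $B(K)$ be the set of vertices of $Y$ that are heavy for $K$. The next lemma is a standard rounding argument from scheduling \cite{LST}.

\begin{LMA}\label{assign}
There are disjoint sets $A(K)\subseteq B(K)$, for $K\in\cK$, such that $Q\setminus K\subseteq A(K)$ and
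$$h(A(K))\ge\sum_{x\in B(K)}\lambda(x,K)-1.$$
\end{LMA}
\begin{proof}
Form the bipartite graph joining each $K$ to the vertices of $B(K)$, with edge weights $\lambda(x,K)$. By shifting weight around cycles, we can make the edges of positive weight form a forest without changing the total at any node. Root each nontrivial tree at a core, and put each $x$ into $A(K)$ for its parent $K$. If $x$ is heavy for some core and $h(x)=0$, assign it to any such core.

A core receives all its neighbors in the forest except its parent, and the edge to its parent has weight at most $1$. Vertices of $Q\setminus K$ are heavy only for $K$, so they are assigned to $K$.
\end{proof}

A \emph{pair} is a set of two nonadjacent vertices in the same set $A(K)$. A pair $\{x,x'\}$ is \emph{rich} if $y(x)+y(x')\ge1+\gamma/2$, and \emph{poor} otherwise. We choose disjoint pairs in three stages.

\begin{description}
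\item[Stage 1] Each $x\in A(K)$ that is not complete to $K$ is paired with its mate at $K$. These pairs are rich by Lemma~\ref{Y}.
\item[Stage 2] Add rich pairs of unused vertices for as long as possible.
\item[Stage 3] For as long as possible, choose a pair of unused vertices with a common available color, and give both of them that color. These pairs are poor, by Stage 2.
\end{description}

The rich pairs are left uncolored for now. For a chosen pair $\mathbf p=\{x,x'\}$, put $\kappa(\mathbf p)=\frac12(h(x)+h(x'))\in[0,1]$.

\begin{LMA}\label{pairs}
For each $K\in\cK$, the chosen pairs inside $A(K)$ satisfy
$$\sum_{\mathbf p\subseteq A(K)}\kappa(\mathbf p)\ge\frac12\Big(\sum_{x\in B(K)}\lambda(x,K)-1-(\omega_K-m)\Big).$$
\end{LMA}
\begin{proof}
Let $A_0$ be the set of unused vertices of $A(K)$. By Stage 1 they are complete to $K$. By Stage 3, the vertices of $A_0$ at which a given color is available are pairwise adjacent. They form a clique together with $K$, so there are at most $\omega_K-m$ of them. Each $x\in A_0$ has at least $y(x)q$ available colors. Averaging over the $q$ colors gives $h(A_0)\le y(A_0)\le\omega_K-m$. Now apply Lemma~\ref{assign}.
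\end{proof}

\subsection{Keeping Pairs}

A pair that helps one core may hurt another. Its two neighborhoods may together cover a core that neither covers alone, and a poor pair may have no choice of color. We therefore \emph{keep} only some of the chosen pairs, and erase the colors of the others.

\begin{DEF}
The \emph{units} are the kept pairs and the remaining single vertices of $Y$. A unit $U$ is \emph{full} for $K\in\cK$ if it contains a vertex that is heavy for $K$, or if $w_K(U)>1-9\eta$. Its \emph{cost} for $K$ is
$$\cost_K(U)=\begin{cases}1&\text{if $U$ is full for $K$,}\\ w_K(U)&\text{if $U$ is a poor pair that is not full for $K$,}\\0&\text{otherwise.}\end{cases}$$
\end{DEF}

By Lemma~\ref{cores}, a single vertex is full only if it is heavy.

\begin{LMA}\label{keep}
The kept pairs can be chosen so that every $K\in\cK$ satisfies
$$w_K(P)+\sum_U\cost_K(U)\le q-m-20\eta\sigma .$$
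\end{LMA}
\begin{proof}
Define a matrix $(a_{K,\mathbf p})$ indexed by the cores in $\cK$ and the chosen pairs. Let $a_{K,\mathbf p}=-1$ if $\mathbf p\subseteq A(K)$. If $\mathbf p$ is disjoint from $B(K)$, let $a_{K,\mathbf p}$ be the cost that $\mathbf p$ has for $K$ when kept. All other entries are $0$. If $z$ is the indicator vector of the kept pairs, then
\begin{equation}\label{lin}
\sum_U\cost_K(U)\le|B(K)|+\sum_{\mathbf p}a_{K,\mathbf p}z_{\mathbf p} .
\end{equation}
We first bound the right side with $\kappa$ in place of $z$.

By Lemma~\ref{cores}, $|B(K)|\le w_K(B(K))+22\eta\sigma$, because the vertices of $Q\setminus K$ have weight exactly $1$. So Lemma~\ref{pairs} gives
$$|B(K)|-\sum_{\mathbf p\subseteq A(K)}\kappa(\mathbf p)\le\sum_{x\in B(K)}\Big(w_K(x)-\frac{\lambda(x,K)}2\Big)+\frac{\omega_K-m+1}2+22\eta\sigma .$$

Next let $\mathbf p=\{x,x'\}$ be disjoint from $B(K)$. Put $w=w_K(\mathbf p)$ and $\ell=\lambda(x,K)+\lambda(x',K)$, so that $\ell\le w$. We claim that
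\begin{equation}\label{paircost}
a_{K,\mathbf p}\,\kappa(\mathbf p)\le w-\ell/2+10\eta w .
\end{equation}
Suppose first that $w>1-9\eta$. Since $x$ is not heavy for $K$, we have $h(x)\le1-\lambda(x,K)$, and likewise for $x'$. Hence $\kappa(\mathbf p)\le1-\ell/2\le w-\ell/2+9\eta$, and \eqref{paircost} follows. If $w\le1-9\eta$ and $\mathbf p$ is poor, then $\kappa(\mathbf p)\le\frac12+\gamma$, so the left side is at most $w/2+\gamma w\le w-\ell/2+\eta w$. In the remaining case the left side is $0$. This proves \eqref{paircost}.

The pairs disjoint from $B(K)$ have total weight at most $2\sigma$, and every term $w_K(x)-\lambda(x,K)/2$ is nonnegative. Adding our estimates and using \eqref{budget}, we obtain
$$w_K(P)+|B(K)|+\sum_{\mathbf p}a_{K,\mathbf p}\,\kappa(\mathbf p)\le q-m-22\eta\sigma+\tfrac12 .$$

It remains to round. Each positive entry satisfies $a_{K,\mathbf p}\le2w_K(\mathbf p)$. At most $2q/\eta$ edges meet $\mathbf p$, and cores have at least $0.99q$ vertices. So the absolute values in each column sum to at most $5/\eta$. Lemma~\ref{BF} replaces $\kappa$ by a $0/1$ vector at a loss of at most $5/\eta$ in each row. Since $5/\eta+\frac12\le2\eta\sigma$, the lemma follows from \eqref{lin}.
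\end{proof}

\section{Coloring}\label{sec:coloring}

Fix the kept pairs as in Lemma~\ref{keep}. At this point $P$ and the kept poor pairs are colored. We color the other units, then most of each core, and finally a small reserve in each core.

\subsection{Coloring the Units}

For $K\in\cK$ and a color $c$, let $b_K(c)$ be the total $w_K$-weight of the vertices of color $c$ that lie in $P$ or in kept poor pairs that are not full for $K$. All these vertices are outside $Q$, so $b_K([q])\le2\sigma$. In this notation Lemma~\ref{keep} reads
\begin{equation}\label{final}
\#\{\text{units that are full for }K\}+b_K([q])\le q-m-20\eta\sigma .
\end{equation}

\begin{LMA}\label{units}
The coloring extends to $Y$, with each unit monochromatic, so that the following holds for every $K\in\cK$. There is a function $r_1\ge0$ on $[q]$ with $r_1([q])\le\eta^2\sigma$ such that, for each color $c$ that is used on no unit full for $K$, the proportion of vertices of $K$ having a neighbor of color $c$ is at most
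$$\max\{b_K(c),\,1-8\eta\}+r_1(c).$$
\end{LMA}
\begin{proof}
Let $H$ be the graph on the uncolored units in which two units are adjacent if an edge of $G$ joins them. The list of a unit consists of the colors available at all its vertices. The size of the list exceeds the degree in $H$ by at least $y(x)q$ for a single vertex $x$, and by at least $(y(x)+y(x')-1)q$ for a rich pair $\{x,x'\}$. Both quantities are at least $\gamma q/2$.

For $K\in\cK$ take the test $(w,b_K,\sigma)$, where $w(U)=w_K(U)$ if $U$ is not full for $K$, and $w(U)=0$ otherwise. Its total is at most $2\sigma$. A core has at most $q^2$ neighbors, and a unit has at most $2q/\eta\le q^2$. Hence Lemma~\ref{spread} applies. Let $r_1(c)$ be the weight of the crowded units of color $c$.

If some unit of color $c$ is not crowded, consider the last such unit. Its weight is at most $1-9\eta$, and $b_K(c)$ plus the weight before it is at most $\eta$. So the total weight of color $c$, including $b_K(c)$, is at most $1-8\eta+r_1(c)$. If there is no such unit, the total is $b_K(c)+r_1(c)$.
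\end{proof}

\subsection{Reserves}

Order the cores in $\cK$ by nondecreasing scale.

\begin{LMA}\label{reserves}
There are sets $R(K)\subseteq K$, for $K\in\cK$, with the following properties.
\begin{enumerate}
\item $|R(K)|\ge\theta q/2$, and $\ext(u)\le\sigma/\eta$ for all $u\in R(K)$.
\item For each color $c$, the proportion of vertices having a neighbor of color $c$ in $P\cup Y$ is at most $2\eta$ larger in $R(K)$ than in $K$.
\item At most $\eta^2\sigma|R(K)|$ edges join $R(K)$ to the sets $R(K')$ with $K'$ earlier than $K$.
\end{enumerate}
\end{LMA}
\begin{proof}
Let $K^\circ=\{u\in K:\ext(u)\le\sigma/\eta\}$. Then $|K\setminus K^\circ|\le\eta|Q|\le1.5\eta m$, so passing from $K$ to $K^\circ$ raises any proportion by at most $1.5\eta$. Put each vertex of $K^\circ$ into $R(K)$ independently with probability $\theta$. By Chernoff's bound, (1) and (2) fail for $K$ with probability $e^{-\Omega(q)}$.

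Now condition on a set $R(K)$ satisfying (1). The number of edges in (3) is a sum of independent variables, one for each vertex of the sets $(K')^\circ$ with $K'$ earlier than $K$. By our ordering, each variable is at most $\sigma/\eta$. The mean is at most $\theta|R(K)|\sigma/\eta=\eta^3\sigma|R(K)|$. The sum exceeds twice this bound with probability at most $e^{-\theta|R(K)|/3}=e^{-\Omega(q)}$.

The failure event for $K$ depends only on the choices at core vertices in or adjacent to $K$. So it is mutually independent of all but $O(q^3)$ other such events, and the Local Lemma applies.
\end{proof}

We call $R(K)$ the \emph{reserve} of $K$.

\begin{LMA}\label{bulk}
The coloring extends to all sets $K\setminus R(K)$, $K\in\cK$, so that the following holds for every $K\in\cK$. There is a function $r_2\ge0$ on $[q]$ with $r_2([q])\le\eta^2\sigma$ such that, for each color $c$, the proportion of vertices of $R(K)$ having a neighbor of color $c$ in another core of $\cK$ is at most $2\eta+r_2(c)$.
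\end{LMA}
\begin{proof}
Let $H$ be the subgraph induced by the sets $K\setminus R(K)$, and let the lists be the sets of available colors. A vertex of $K\setminus R(K)$ has degree at most $q+\rho q$ in $G$ and is complete to the uncolored set $R(K)$. So its list size exceeds its degree in $H$ by at least $\theta q/2-\rho q\ge\gamma q/2$.

For $K\in\cK$ take the test $(w,0,\sigma)$, where $w(v)=|N(v)\cap R(K)|/|R(K)|$ for $v\in V(H)\setminus K$, and $w=0$ on $K$. The total weight is at most $\sigma/\eta$ by Lemma~\ref{reserves}(1). Each weight is at most $2\rho/\theta\le\eta$, since vertices of cores have $\ext\le\rho q$. Apply Lemma~\ref{spread}, and let $r_2(c)$ be the weight of the crowded vertices of color $c$. The other vertices of color $c$ have total weight at most $2\eta$.
\end{proof}

\subsection{Counting Blocked Colors}

We now color the reserves one at a time, in the order of their cores. Suppose that we have reached $K$, and let $R=R(K)$. A color is \emph{blocked} if at least $(1-\eta)|R|$ vertices of $R$ have a neighbor of that color outside $K$.

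\begin{LMA}\label{blocked}
At most $q-m$ colors are blocked.
\end{LMA}
\begin{proof}
Let $r_3(c)$ be the proportion of vertices of $R$ having a neighbor of color $c$ in an earlier reserve. By Lemma~\ref{reserves}(3), $r_3([q])\le\eta^2\sigma$. Hence at most $3\eta\sigma$ colors $c$ have $r_1(c)+r_2(c)+r_3(c)>\eta$.

Let $c$ be any other blocked color, and suppose that $c$ is used on no unit that is full for $K$. By Lemmas~\ref{units}, \ref{reserves}(2) and~\ref{bulk},
$$1-\eta\le\max\{b_K(c),\,1-8\eta\}+5\eta .$$
This forces $b_K(c)\ge1-6\eta$. The number of such colors is at most
$$(1+7\eta)\,b_K([q])\le b_K([q])+14\eta\sigma .$$
Each full unit has a single color. So the number of blocked colors is at most the left side of \eqref{final} plus $17\eta\sigma$, which is less than $q-m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
We show that the coloring extends to $R$. Let $\Gamma$ be the set of colors not used on $K\setminus R$, so that $|\Gamma|=q-m+|R|\ge|R|$. A vertex $u\in R$ has at most $\ext(u)+|Q\setminus K|\le2\rho q$ neighbors outside $K$. So at least $|\Gamma|-2\rho q$ colors of $\Gamma$ are available at $u$.

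Suppose that the coloring does not extend. By Hall's theorem, there is a set $S\subseteq R$ such that fewer than $|S|$ colors are available at one or more vertices of $S$. Then
$$|S|>|\Gamma|-2\rho q\ge|R|-2\rho q\ge(1-\eta)|R| .$$
More than $|\Gamma|-|S|\ge q-m$ colors of $\Gamma$ are available at no vertex of $S$. None of them is used on $K\setminus R$, so all of them are blocked. This contradicts Lemma~\ref{blocked}.

Thus every reserve can be colored in turn. We obtain a coloring of $G$ with $q=k-1$ colors, which is impossible because $G$ is $k$-critical.
\end{proof}

\end{document}
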